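\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{corollarya}[theorema]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}(2,\R)}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spr}{sp}

\title[Sharp rate of degeneration]{The sharp rate of degeneration of hyperbolic surfaces along harmonic map rays}
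\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Along the harmonic map ray in the direction of a quadratic differential $\varphi$, the rescaled hyperbolic distance $d_t$ tends to the pseudo-distance $I_\varphi$ defined by the vertical foliation. For differentials with poles of order at least $2$, Sakai proved that the convergence is uniform on certain non-compact regions. We determine the size of the error. If $\varphi$ is a polynomial of degree $n$, then
\[
0\le d_t-I_\varphi\le \frac{n}{\sqrt t}\log\frac{1+\sqrt5}{2}
\]
on the whole plane for every $t>0$, and the constant is best possible for each $n$. For a general surface we prove an estimate on the whole universal cover, with the same constant per zero up to exponentially small terms. We also compute the second term in the asymptotic expansions of distances and of lengths of closed geodesics.
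\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a closed Riemann surface with finitely many punctures, possibly none. Let $\varphi\not\equiv0$ be a holomorphic quadratic differential on $X$ which has at least one zero and has a pole of order at least $2$ at every puncture. For each $t>0$, the differential $t\varphi$ is the Hopf differential of a harmonic diffeomorphism $h_{t\varphi}$ from $X$ onto the interior of a complete hyperbolic surface $C_{t\varphi}$ with geodesic boundary. This is due to Wolf \cite{Wol89} for closed surfaces. In the presence of poles it follows from \cite{HTTW95,Gup21,Sag23,All24}. The family $\{C_{t\varphi}\}_{t>0}$ is the \textit{harmonic map ray} in the direction of $\varphi$.

Let $\pi\colon\widetilde X\to X$ be the universal covering and $\Gamma$ its deck group. We write $\varphi$ also for the lifted differential. Let $d_t$ be the distance function on $\widetilde X$ of the lift of $(4t)^{-1}h_{t\varphi}^*C_{t\varphi}$. Collapsing the vertical leaves of $\varphi$ gives a map $\pr_\varphi$ from $\widetilde X$ onto an $\R$-tree $T(\varphi)$, and we put $I_\varphi(x,y)=d_{T(\varphi)}(\pr_\varphi x,\pr_\varphi y)$.

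We recall what is known about the limit $t\to\infty$. For closed surfaces, Wolf \cite{Wol95} showed that $d_t\to I_\varphi$ uniformly on compact sets. For punctured surfaces, Sakai \cite[Theorems 3.1 and 5.1]{Sak24} proved uniform convergence on all of $\C$ when $\varphi$ is a polynomial, and on $\widetilde X\setminus U$ in general. Here $U$ is any neighborhood of the Gromov boundary $\partial_\infty\Gamma$ in the space $\widetilde X\cup\partial_\infty\Gamma$ of \cite[Section 4]{Sak24}. These theorems concern a fixed $\varphi$ and give no rate. Away from the zeros of $\varphi$ the metrics converge exponentially fast \cite{Wol91,Min92}, so the problem is to measure the effect of the zeros.

The answer involves the constant
\[
\kappa=\log\frac{1+\sqrt5}{2}=0.4812\ldots.
\]
We begin with the case where $X=\C$, so that $C_{t\varphi}$ is an ideal polygon.

\begin{theorema}[Theorem \ref{thm:polygon} and Corollary \ref{cor:sharp}]\label{thmA}
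Let $\varphi$ be a polynomial quadratic differential of degree $n\ge1$. For all $t>0$ and all $x,y\in\C$,
\[
0\le d_t(x,y)-I_\varphi(x,y)\le\frac{\kappa n}{\sqrt t}.
\]
For each $n$, the constant $\kappa n$ is the smallest one with this property.
\end{theorema}

In particular, the Gromov--Hausdorff distance between $(\C,d_t)$ and $T(\varphi)$ is at most $\kappa n/(2\sqrt t)$, however the zeros of $\varphi$ are placed.

We turn to the general case. Zeros are counted with multiplicity. Let $N$ be the number of zeros of $\varphi$ on $X$; it is determined by the genus and the orders of the poles. Let $\sys(\varphi)\in(0,\infty]$ be the infimum of the $|\varphi|$-lengths of non-contractible loops. On $(\widetilde X,|\varphi|)$, we denote by $[x,y]$ the geodesic from $x$ to $y$, by $r$ the distance to the set of zeros, and by $n_\delta(x,y)$ the number of zeros at distance less than $\delta$ from $[x,y]$.

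\begin{theorema}[Theorem \ref{thm:general}]\label{thmB}
There is a constant $R_N$, depending only on $N$, such that if $0<\delta\le\sys(\varphi)/(2N)$ and $\delta\sqrt t\ge R_N$, then for all $x,y\in\widetilde X$,
\[
0\le d_t(x,y)-I_\varphi(x,y)\le\frac{\kappa+e^{-\delta\sqrt t/2}}{\sqrt t}\,n_\delta(x,y)+3\int_{[x,y]\cap\{r\ge\delta\}}e^{-r\sqrt t}\,ds .
\]
\end{theorema}

Nothing is removed from $\widetilde X$ here, and the constants do not depend on the conformal structure of $X$. On the regions of \cite{Sak24} we obtain the following.

\begin{corollarya}[Corollaries \ref{cor:region} and \ref{cor:sharp}]\label{corC}
Let $K\subset\widetilde X$ be a closed $|\varphi|$-convex set on which $\pi$ is proper, and let $n(K)$ be the number of zeros in $K$. There is $c>0$ such that, for all large $t$,
\[
0\le d_t-I_\varphi\le\frac{\kappa\,n(K)}{\sqrt t}+e^{-c\sqrt t}\qquad\text{on }K\times K.
\]
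Every region $\widetilde X\setminus U$ lies in such a set $K$. The order $t^{-1/2}$ cannot be improved on any set having a zero of $\varphi$ in its interior.
\end{corollarya}

Finally, we identify the term of order $t^{-1/2}$. In Section \ref{sec:matrix} we attach to a flat geodesic an explicit $2\times2$ matrix $W$. It depends only on the orders of the zeros on the geodesic, on the way the geodesic turns there, and on which of its segments are vertical.

\begin{theorema}[Theorem \ref{thm:second} and Corollary \ref{cor:length}]\label{thmD}
If $x\ne y$ are not zeros of $\varphi$, then for some $c>0$,
\[
d_t(x,y)=I_\varphi(x,y)+\frac{\log\|W(x,y)\|}{\sqrt t}+O(e^{-c\sqrt t}).
\]
If $\gamma$ is a non-contractible closed curve on $X$, then for some $c>0$,
\[
\ell_{C_{t\varphi}}(\gamma)=2\sqrt t\;i(\mathcal F_{\varphi,\mathrm{vert}},\gamma)+2\log\spr W(\gamma)+O(e^{-c\sqrt t}).
\]
Here $\|\cdot\|$ is the operator norm, $\spr$ is the spectral radius, and $\mathcal F_{\varphi,\mathrm{vert}}$ is the vertical measured foliation.
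\end{theorema}

Multiple zeros and vertical saddle connections are allowed. The leading term of the second formula is known from \cite{Wol89} and \cite[Corollary 6.4]{Sak24}, where it gives the limit of the ray in the Thurston boundary.

We close the introduction with comments on the proofs and on related work.

Theorem \ref{thmA} is deduced from an inequality for $1$-Lipschitz maps from an ideal polygon to a tree which are isometric on the sides. Calderon and Tao \cite{CT25} introduced such maps under the name \textit{deflations}; see also Pan--Wolf \cite{PW22} for Lipschitz maps to trees in connection with harmonic maps. By \cite[Theorem B]{CT25}, the target of a deflation agrees with the spine of the surface up to an additive constant depending on the topology and the systole. Our Proposition \ref{prop:deflation} is a sharp counterpart of that coarse statement, for distances in polygons. Its proof uses Penner's $\lambda$-lengths \cite{Pen87} and their well-known positivity. When the tree is a star, the configurations in the proof form the superunitary region of type $A$ of Gunawan--Muller \cite{GM22}. The golden ratio corresponds to the Fibonacci bound for integral friezes of Cheah--de Saint Germain \cite{CdSG24}.

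For rays of Higgs bundles, Mochizuki \cite{Moc16} and Sagman--Smillie \cite[Theorem D]{SS25} estimated distances along non-critical paths. In our setting these are paths which avoid the zeros and are transverse to the vertical foliation. Allegretti \cite{All24} related shear coordinates along generic rays to periods of $\sqrt\varphi$. Geodesics through zeros were treated by Loftin--Tamburelli--Wolf \cite{LTW22} for cubic differentials, building on \cite{DW15}, and by Ma \cite{Ma26} for quartic differentials; their main theorems give the leading term of the holonomy. We borrow from \cite{LTW22} the strategy of comparing frames with those of a polynomial model and multiplying the resulting matrices. Theorem \ref{thmA} is what makes this comparison uniform, even when zeros collide.

\section{Preliminaries}

The letter $C$ denotes absolute constants, and $C_n$ denotes constants depending only on $n$, taken to increase with $n$. Their values may change from line to line.

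\subsection{Flat metric and dual $\R$-tree}\label{sec:flat}

By a \textit{flat plane} we mean a simply connected Riemann surface $M$ with a holomorphic quadratic differential $\varphi\not\equiv0$ whose metric $|\varphi|$ is complete. The pair $(\widetilde X,t\varphi)$ is an example. A \textit{natural coordinate} is a local coordinate $\zeta=\xi+i\eta$ with $\varphi=d\zeta^2$. We use the following standard facts \cite{Str84,BH99}.

A flat plane is a CAT(0) space. Its geodesics consist of straight segments joined at zeros, with angle at least $\pi$ on both sides. The number $I_\varphi(x,y)$ is the infimum of $\int|d\xi|$ over paths from $x$ to $y$, and $[x,y]$ attains it. Hence
\begin{equation}\label{eq:additive}
I_\varphi(x,y)=I_\varphi(x,z)+I_\varphi(z,y)\qquad(z\in[x,y]).
\end{equation}

A double pole has a punctured neighborhood which is a half-infinite Euclidean cylinder. A pole of order $k+2\ge3$ has a punctured neighborhood which is the union of closed zero-free half-planes $V_1,H_1,\dots,V_k,H_k$, in counterclockwise order. Each $V_j$ has vertical boundary, each $H_j$ has horizontal boundary, and consecutive half-planes overlap in quadrants. For a polynomial of degree $k-2\geq1$, the tree $T(\varphi)$ is simplicial and has exactly $k$ ends, represented by the rays $\pr_\varphi(V_j)$.

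\begin{lemma}\label{lem:polynomial}
A flat plane with $n<\infty$ zeros is isomorphic to $\C$ with a polynomial differential of degree $n$.
\end{lemma}

\begin{proof}
Smoothing the cone points gives a complete conformal metric of finite total curvature. Hence $M\cong\C$ by Huber's theorem \cite{Hub57}. After the substitution $z=w^2$, the form $\sqrt\varphi$ is single-valued and nowhere zero near $\infty$, and it gives infinite length to every path tending to $\infty$. Such a form has at most a pole at $\infty$ \cite[Lemma 9.6]{Oss86}.
\end{proof}

\subsection{The hyperbolic plane}

We realize $\HH$ as the set of positive definite symmetric $2\times2$ matrices of determinant $1$. The base point $o$ is the identity matrix, and $G\in\SL$ acts by $A\mapsto GAG^T$. The bilinear form $\langle A,B\rangle=\tr(\adj(A)B)$ satisfies
\begin{equation}\label{eq:form}
\langle A,B\rangle=2\cosh d_\HH(A,B),\qquad\langle vv^T,ww^T\rangle=\det(v,w)^2
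\end{equation}
for $A,B\in\HH$ and $v,w\in\R^2$. In particular $d_\HH(G\cdot o,G'\cdot o)=2\log\|G^{-1}G'\|$.

Ideal points are lines $[v]$ in $\R^2$. The function $b_v(A)=\log\langle A,vv^T\rangle$ is a Busemann function at $[v]$, and rescaling $v$ adds a constant to it. The geodesic from $[v]$ to $[w]$ consists of the positive combinations of $vv^T$ and $ww^T$ of determinant $1$. By \eqref{eq:form}, each of its points satisfies
\begin{equation}\label{eq:geodesic}
A=e^{-b_v(A)}vv^T+e^{-b_w(A)}ww^T.
\end{equation}
We put $\Lambda(\xi)=\diag(e^\xi,e^{-\xi})$ and $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The curve $\Lambda(\xi)\cdot o$ is a geodesic of speed $2$. Using its initial direction, we identify $\mathrm{PSL}(2,\R)$ with the unit tangent bundle of $\HH$. We orient $\HH$ so that the rotation matrix of angle $\alpha$ acts as the rotation about $o$ of angle $2\alpha$.

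\subsection{Harmonic maps and frames}

Let $(M,\varphi)$ be a flat plane. A harmonic map $h\colon M\to\HH$ with Hopf differential $\varphi$ is called \textit{admissible} if its Jacobian is nonnegative and $h_z$ vanishes nowhere. We need three examples.
\begin{enumerate}
\item The lift of $h_{t\varphi}$ to $(\widetilde X,t\varphi)$, which is a diffeomorphism onto a convex domain.
\item For each polynomial differential of degree $n\ge1$ there is an admissible map, which is a diffeomorphism from $\C$ onto the interior of an ideal $(n+2)$-gon \cite{WA94,HTTW95}.
\item For $(\C,d\zeta^2)$, the map $\zeta\mapsto\Lambda(\xi)\cdot o$.
\end{enumerate}

In a coordinate $z$, let $e^a$ be the hyperbolic norm of $h_z$, and put $\sigma=e^{2a}|dz|^2$. The Bochner equation (see \cite{Wol89}) reads
\begin{equation}\label{eq:Bochner}
4a_{z\bar z}=e^{2a}-|\varphi|^2e^{-2a},
\end{equation}
and the right-hand side is the Jacobian. Hence $\sigma=e^{2u}|\varphi|$ with $u\ge0$. Thus $\sigma$ is a smooth complete metric with curvature in $[-1,0]$. In a natural coordinate, the pullback of the hyperbolic metric is
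\begin{equation}\label{eq:metric}
4\,d\xi^2+4\sinh^2u\,(d\xi^2+d\eta^2),
\end{equation}
with area form $2\sinh 2u\,d\xi\,d\eta$.

The unit vector $e^{-a}h_z$ defines a map to $\mathrm{PSL}(2,\R)$. We lift it continuously to $\SL$ and call the lift $F$ the \textit{frame} of $h$; thus $h=F\cdot o$. Relative to this unit vector, $dh$ is the complex $1$-form $\theta_1+i\theta_2=e^a\,dz+e^{-a}\bar\varphi\,d\bar z$. The harmonic map equation $\nabla_{\bar z}h_z=0$ says that the connection form is $\omega=-i(\partial a-\bar\partial a)$. Therefore
\begin{equation}\label{eq:frame}
F^{-1}dF=\frac12\begin{pmatrix}\theta_1&\theta_2-\omega\\ \theta_2+\omega&-\theta_1\end{pmatrix}.
\end{equation}
Up to sign, the frame at a point depends on the coordinate only through the direction of the positive real axis there. Turning this direction by $\alpha$ multiplies $F$ on the right by the rotation matrix of angle $\alpha/2$. In particular, replacing $z$ by $-z$ replaces $F$ by $\pm FJ$.

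We define
\begin{align*}
Q_\varphi(x,y)&=e^{-I_\varphi(x,y)}F(x)^{-1}F(y),\\
E_\varphi(x,y)&=\log\|Q_\varphi(x,y)\|=\tfrac12d_\HH(h(x),h(y))-I_\varphi(x,y).
\end{align*}
By \eqref{eq:additive}, for $z\in[x,y]$,
\begin{equation}\label{eq:cocycle}
Q_\varphi(x,y)=Q_\varphi(x,z)Q_\varphi(z,y),\qquad E_\varphi(x,y)\le E_\varphi(x,z)+E_\varphi(z,y).
\end{equation}
In example (3) we have $F=\Lambda(\xi)$ and $E_\varphi=0$. In examples (1) and (2) the image is convex, so \eqref{eq:metric} gives $E_\varphi\ge0$, as in \cite[Section 3.2]{Sak24}. Along a ray we thus have
\begin{equation}\label{eq:scaling}
\sqrt t\,(d_t-I_\varphi)=E_{t\varphi}\ge0.
\end{equation}

\subsection{Local geometry of harmonic maps}

The next lemma is a variant of the decay estimates of \cite{Wol91,Min92} in which the ball may contain zeros.

\begin{lemma}\label{lem:compare}
Let $(M,\varphi)$ and $(M',\varphi')$ be flat planes with admissible maps. Suppose that the open flat balls of radius $R$ about $p\in M$ and $p'\in M'$ are identified by a biholomorphism matching the centers and the differentials. Write $\sigma'=e^{2w}\sigma$ on the ball. Then
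\[
|w(p)|\le-\log\Bigl(1-\frac1{\cosh R}\Bigr).
\]
If $R\ge2$, then also $|dw|_\sigma(p)\le Ce^{-R}$.
\end{lemma}

\begin{proof}
By \eqref{eq:Bochner},
\begin{equation}\label{eq:w}
\Delta_\sigma w=e^{2w}-1+|\varphi|^2e^{-4a}(1-e^{-2w}).
\end{equation}
Fix $R'<R$. Since $\sigma\ge|\varphi|$, the closed $\sigma$-ball of radius $R'$ about $p$ lies in the flat ball. On its interior put $f=\cosh d_\sigma(p,\cdot)/\cosh R'$ and $b=-\log(1-f)>0$. These functions are smooth, $|df|_\sigma\le f$, and Laplacian comparison gives $\Delta_\sigma f\le2f$. Hence
\[
\Delta_\sigma b\le\frac{2f}{1-f}+\frac{f^2}{(1-f)^2}=e^{2b}-1.
\]
As $b\to\infty$ at the boundary, $w-b$ has an interior maximum. If the maximum were positive, then \eqref{eq:w} would give $\Delta_\sigma(w-b)\ge e^{2w}-e^{2b}>0$ there, which is impossible. So $w(p)\le b(p)$. Letting $R'\to R$ and exchanging the two planes proves the first claim.

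Now let $R\ge2$. We apply the first claim, with radius $R-1$, at each point of the unit $\sigma$-ball about $p$. With \eqref{eq:w}, this gives $|w|+|\Delta_\sigma w|\le Ce^{-R}$ on that ball. The interior gradient estimate yields the second claim. Its constant is absolute, because $\sigma$ has curvature in $[-1,0]$ and infinite injectivity radius.
\end{proof}

Letting $R\to\infty$, we see that $\sigma$ is determined by $(M,\varphi)$. By \eqref{eq:frame}, an admissible map is then unique up to $\mathrm{PSL}(2,\R)$. Comparison with $(\C,d\zeta^2)$ shows that, where the distance $r$ to the zeros is at least $2$,
\begin{equation}\label{eq:decay}
\sinh u\le3e^{-r},\qquad\|F^{-1}dF-\diag(1,-1)\,d\xi\|\le Ce^{-r}
\end{equation}
in a natural coordinate.

\begin{lemma}\label{lem:halfplane}
Let $\varphi$ be a polynomial differential, and let $H=\{\eta\ge0\}$ be a half-plane in $(\C,\varphi)$ with natural coordinate $\zeta$. Zeros on $\partial H$ are allowed. There is $F_H\in\SL$ such that
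\[
F(\zeta)=F_H\Lambda(\xi)\bigl(1+O(e^{-|\zeta|/2})\bigr)\qquad(\zeta\to\infty\text{ in }H).
\]
\end{lemma}

\begin{proof}
The half-plane is convex and the zeros are finite in number, so $r\ge|\zeta|-O(1)$ on $H$. For $s\ge0$ we have $|\zeta+is|\ge(|\zeta|+s)/2$. By \eqref{eq:decay}, the integral of $\|F^{-1}dF\|$ over the upward vertical ray from $\zeta$ is $O(e^{-|\zeta|/2})$. Hence $F$ has a limit $\Phi(\xi)$ along this ray, and $F(\zeta)=\Phi(\xi)(1+O(e^{-|\zeta|/2}))$. Using \eqref{eq:decay} on the segment from $i\eta$ to $\xi+i\eta$ and letting $\eta\to\infty$, we get $\Phi(\xi)=\Phi(0)\Lambda(\xi)$.
\end{proof}

\section{Sharp estimate of distance functions: ideal polygon case}

\subsection{Main result}

By \eqref{eq:scaling}, the inequality of Theorem \ref{thmA} is the following statement applied to $t\varphi$.

\begin{theorem}\label{thm:polygon}
If $\varphi$ is a polynomial differential of degree $n\ge0$, then $0\le E_\varphi\le\kappa n$ on $\C\times\C$.
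\end{theorem}

Only the upper bound for $n\ge1$ needs proof. Its main part does not involve harmonic maps.

\subsection{Estimate for deflations}

Let $T$ be a metric tree, and let $e_1,\dots,e_k$ be distinct ends of $T$, where $k\ge3$. Let $L_{ij}$ be the line joining $e_i$ and $e_j$. We assume the planarity condition
\begin{equation}\label{eq:planar}
L_{ij}\cap L_{pq}\ne\varnothing\qquad\text{whenever }i<p<j<q.
\end{equation}
Let $P\subset\HH$ be a closed ideal $k$-gon with cyclically numbered vertices. Following \cite{CT25}, we call $f\colon P\to T$ a \textit{deflation} if it is $1$-Lipschitz and, for each $i$ mod $k$, it maps the side from the $i$-th to the $(i+1)$-st vertex isometrically onto the line from $e_i$ to $e_{i+1}$.

\begin{proposition}\label{prop:deflation}
Every deflation satisfies
\[
d_\HH(x,y)\le d_T(f(x),f(y))+2\kappa(k-2)\qquad(x,y\in P).
\]
\end{proposition}

We first prove an algebraic version. Choose a Busemann function $\beta_i$ on $T$ at each $e_i$, tending to $-\infty$ toward $e_i$. The sum $\beta_i+\beta_j$ attains its minimum exactly on $L_{ij}$. We write this minimum as $2\log\mu_{ij}$.

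We call the pairs $\{i,i+1\}$, taken mod $k$, \textit{sides}, and the other pairs \textit{diagonals}. A \textit{configuration} is a sequence $v_1,\dots,v_k\in\R^2$ such that
\[
\lambda_{ij}:=\det(v_i,v_j)\ge\mu_{ij}\qquad(i<j),
\]
with equality for all sides. A pair for which equality holds is \textit{tight}. For a tight pair we put
\[
A_{ij}(\tau)=e^{-\beta_i(\tau)}v_iv_i^T+e^{-\beta_j(\tau)}v_jv_j^T\qquad(\tau\in L_{ij}).
\]
By \eqref{eq:form}, $A_{ij}$ is an isometric embedding of $L_{ij}$ into $\HH$.

\begin{lemma}\label{lem:config}
For every configuration, all sides $\alpha,\alpha'$, and all $\tau\in L_\alpha$ and $\tau'\in L_{\alpha'}$,
\[
d_\HH(A_\alpha(\tau),A_{\alpha'}(\tau'))\le d_T(\tau,\tau')+2\kappa(k-2).
\]
\end{lemma}

\begin{proof}
We may assume $\alpha\ne\alpha'$. We use induction on $k$.

(Case 1) Suppose $k=3$. By symmetry, let $\alpha=\{1,2\}$ and $\alpha'=\{1,3\}$. The three lines form a tripod, and the segment from $\tau$ to $\tau'$ contains a point $\tau''$ of the ray $L_{12}\cap L_{13}$. If $s$ is the distance from $\tau''$ to the center of the tripod, then
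\[
\langle A_{12}(\tau''),A_{13}(\tau'')\rangle=\sum_{i<j}\mu_{ij}^2e^{-\beta_i(\tau'')-\beta_j(\tau'')}=2+e^{-2s}\le3=2\cosh2\kappa.
\]
The triangle inequality through $A_{12}(\tau'')$ and $A_{13}(\tau'')$ gives the claim.

(Case 2) Suppose that $k\ge4$ and that a diagonal $\{i,j\}$, $i<j$, is tight. Then $(v_i,\dots,v_j)$ and $(v_1,\dots,v_i,v_j,\dots,v_k)$ are configurations for the corresponding ends, and both have $\{i,j\}$ as a side. Their sizes $k_1,k_2<k$ satisfy $(k_1-2)+(k_2-2)=k-2$. If $\alpha$ and $\alpha'$ belong to the same one, the induction hypothesis applies directly.

Otherwise, we claim that the segment from $\tau$ to $\tau'$ meets $L_{ij}$. If it does not, then $\tau$ and $\tau'$ lie in one component $T'$ of $T\setminus L_{ij}$. Since $T'$ has a single boundary point, every line meeting $T'$ has an end in $T'$. Hence $T'$ contains ends $e_p$ and $e_q$ with $p\in\alpha$, $q\in\alpha'$ and $p,q\notin\{i,j\}$. The pairs $\{p,q\}$ and $\{i,j\}$ interlace, but $L_{pq}\subset T'$. This contradicts \eqref{eq:planar}.

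So the segment contains a point $\tau''\in L_{ij}$. We apply the induction hypothesis to $A_\alpha(\tau),A_{ij}(\tau'')$ and to $A_{ij}(\tau''),A_{\alpha'}(\tau')$, and add the two inequalities.

(Case 3) Suppose that $k\ge4$ and that no diagonal is tight. After applying an element of $\SL$, we have $v_1=(1,0)^T$ and, for $j\ge2$,
\[
v_j=\lambda_{1j}\,(-x_j,1)^T,\qquad x_j=\sum_{l=2}^{j-1}\frac{\lambda_{l,l+1}}{\lambda_{1l}\lambda_{1,l+1}}.
\]
For $s\in\R$, define $v_j(s)$ by the same formulas with $\lambda_{13}$ replaced by $e^s\lambda_{13}$. Let $\lambda_{ij}(s)$ be the new determinants. Those of the sides do not change. Since
\[
\lambda_{ij}(s)=\lambda_{1i}(s)\lambda_{1j}(s)\sum_{l=i}^{j-1}\frac{\lambda_{l,l+1}}{\lambda_{1l}(s)\lambda_{1,l+1}(s)}\qquad(2\le i<j),
\]
every $\lambda_{ij}(s)^2$ is a Laurent polynomial in $e^s$ with nonnegative coefficients. In particular it is convex in $s$.

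We have $\lambda_{13}(s)\to0$ as $s\to-\infty$, and $\lambda_{24}(s)=e^{-s}\lambda_{24}\to0$ as $s\to+\infty$. Hence there is a largest interval $[s_-,s_+]\ni0$ on which the $v_j(s)$ form a configuration, and at each endpoint some diagonal is tight. With $\tau$ and $\tau'$ fixed, \eqref{eq:form} shows that $\langle A_\alpha(\tau),A_{\alpha'}(\tau')\rangle$ is a combination of the $\lambda_{ij}(s)^2$ with constant nonnegative coefficients. So it is convex in $s$, and its value at $0$ is at most the larger of its values at $s_\pm$. Case 2 bounds these two values.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:deflation}]
After reflecting $P$ if necessary, we may write its vertices as $[v_1],\dots,[v_k]$ with $\lambda_{ij}=\det(v_i,v_j)>0$ for $i<j$. Put $b_i=b_{v_i}$. On a side ending at $[v_i]$, the function $b_i-\beta_i\circ f$ is a constant $c$. Let $z$ tend to $[v_i]$ along this side. For $x\in P$ we get
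\begin{align*}
b_i(x)&=\lim\bigl(d_\HH(x,z)+b_i(z)\bigr)\\
&\ge\lim\bigl(d_T(f(x),f(z))+\beta_i(f(z))\bigr)+c=\beta_i(f(x))+c.
\end{align*}
So $c$ is the minimum of $b_i-\beta_i\circ f$ on $P$, and it is the same for both sides ending at $[v_i]$. We rescale $v_i$ so that $c=0$.

For $x$ on the geodesic joining $[v_i]$ and $[v_j]$, we now have
\[
2\log\lambda_{ij}=b_i(x)+b_j(x)\ge\beta_i(f(x))+\beta_j(f(x))\ge2\log\mu_{ij},
\]
with equality for sides. Thus $(v_i)$ is a configuration. By \eqref{eq:geodesic}, a point $x$ on the side $\alpha$ of $P$ equals $A_\alpha(f(x))$. Lemma \ref{lem:config} therefore proves the inequality for $x,y\in\partial P$.

Let $x\neq y$ be interior points. By continuity, we may assume that the geodesic through them does not end at a vertex. It then meets $\partial P$ at points $x',y'$, in the order $x',x,y,y'$. Since $f$ is $1$-Lipschitz,
\[
d_\HH(x,y)-d_T(f(x),f(y))\le d_\HH(x',y')-d_T(f(x'),f(y'))\le2\kappa(k-2).
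\]
The remaining pairs follow by continuity.
\end{proof}

\subsection{Proof for polynomial differentials}

\begin{proof}[Proof of Theorem \ref{thm:polygon}]
Let $k=n+2\geq3$, and let $P$ be the closure of $h(\C)$. Let $T$ be $T(\varphi)$ with its metric doubled, and let $e_j$ be the end defined by the half-plane $V_j$ of Section \ref{sec:flat}.

We first check \eqref{eq:planar}. Take horizontal rays far out in $V_i$ and $V_j$, and join their initial points by a flat geodesic. This gives a proper path in $\C$ which projects into $L_{ij}$. For interlacing pairs, the two paths have interlacing directions at infinity, so they meet.

Since $E_\varphi\ge0$, the map $\pr_\varphi\circ h^{-1}$ extends to a $1$-Lipschitz map $f\colon P\to T$. By Lemma \ref{lem:halfplane}, in the half-plane $H_j$ we have
\[
\lim_{\eta\to\infty}h(\xi+i\eta)=F_{H_j}\Lambda(\xi)\cdot o=:c_j(\xi).
\]
This limit lies in $\partial P$, because $h$ is a homeomorphism onto the interior of $P$. So the complete geodesic $c_j$ is a side of $P$. It has speed $2$, and $f(c_j(\xi))=\pr_\varphi(\xi+i\eta)$. Hence $f$ maps it isometrically onto $L_{j,j+1}$. These lines are distinct, so $c_1,\dots,c_k$ are all the sides of $P$.

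By \eqref{eq:metric} and \eqref{eq:decay}, the vertical line in $V_j$ at distance $s$ from $\partial V_j$ is mapped by $h$ to a curve of length $O(e^{-s/2})$. This curve joins $c_{j-1}$ to $c_j$. Therefore the ends of these two sides which correspond to $e_j$ are the same vertex of $P$. Thus $f$ is a deflation, and Proposition \ref{prop:deflation} gives $2E_\varphi\le2\kappa n$.
\end{proof}

\section{Attaching a flat end}

To use Theorem \ref{thm:polygon} on an arbitrary flat plane, we cut out a neighborhood of a geodesic and complete it to a polynomial differential.

\begin{definition}
Let $[x,y]$ be a geodesic segment in a flat plane $(M,\varphi)$. An \textit{$R$-model} for $[x,y]$ consists of a polynomial differential $\psi$, a geodesic segment in $(\C,\psi)$, and a biholomorphism between the open $R$-neighborhoods of the two segments which matches the segments and the differentials.
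\end{definition}

We identify the two neighborhoods and compute both frames in the same coordinate. The neighborhoods are convex, so on them the flat distances agree and $I_\varphi=I_\psi$.

\begin{lemma}\label{lem:model}
For $R>1$, the segment $[x,y]$ has an $(R-1)$-model of degree $n_R(x,y)$.
\end{lemma}

\begin{proof}
Choose $R'\in(R-1,R)$ so that the zeros counted by $n_R(x,y)$ are at distance less than $R'$ from $[x,y]$. The closed $R'$-neighborhood $\Omega$ of $[x,y]$ is a compact convex disk with no zero on its boundary. The boundary is a $C^1$ curve made of finitely many straight segments and circular arcs. Let $\chi(s)\ge0$ be its curvature at arc length $s$.

We attach $\partial\Omega\times[0,\infty)$ to $\Omega$, with the metric $(1+\chi(s)\rho)^2ds^2+d\rho^2$. That is, we glue a half-strip to each segment and an unbounded annular sector to each arc. The result is a complete simply connected flat surface with no new cone point. The attached part retracts onto $\partial\Omega$, so $\varphi$ extends over it by parallel transport. Lemma \ref{lem:polynomial} finishes the proof.
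\end{proof}

\begin{proposition}\label{prop:compare}
For each $n\ge0$ there is $C_n$ with the following property. Let $(M,\varphi)$ be a flat plane with an admissible map. Let $[x,y]$ have length $\ell$, and let $\psi$ be an $R$-model for it of degree at most $n$. If $C_n(1+\ell)e^{-R}\le1$, then
\[
\|Q_\varphi(x,y)-Q_\psi(x,y)\|\le C_n(1+\ell)e^{-R}.
\]
\end{proposition}

\begin{proof}
(Step 1) We show that two points $z,z'$ of $(\C,\psi)$ at flat distance at most $1$ are at $\sigma_\psi$-distance less than $\ell_0=6n+8$.

By Gauss--Bonnet, a flat circle of radius $s$ has length at most $\pi(n+2)s$. So the flat ball of radius $2$ about $z$ has flat area at most $2\pi(n+2)$. We have $e^{2u}\le1+2\sinh2u$, and the integral of $2\sinh2u$ over $\C$ is the area of the image of the harmonic map, which is at most $\pi n$. Hence the ball has $\sigma_\psi$-area at most $\pi(3n+4)$.

If the $\sigma_\psi$-distance from $z$ to $z'$ is at least $2j$, then $[z,z']$ contains the centers of $j+1$ disjoint open unit $\sigma_\psi$-balls. They lie in the flat ball above. Each has area at least $\pi$, since $\sigma_\psi$ is nonpositively curved. Thus $j<3n+4$, as required.

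(Step 2) Divide $[x,y]$ by points $x=x_0,\dots,x_m=y$ into $m\le1+\ell$ pieces of length at most $1$. Join $x_{i-1}$ to $x_i$ by the $\sigma_\psi$-geodesic. It stays within flat distance $\ell_0$ of $[x,y]$. Taking $C_n$ large, we may assume $R\ge\ell_0+2$. Then Lemma \ref{lem:compare} applies along this geodesic with radius $R-\ell_0$. By \eqref{eq:frame}, the forms $F_\varphi^{-1}dF_\varphi$ and $F_\psi^{-1}dF_\psi$ differ there by at most $Ce^{\ell_0-R}$, measured with $\sigma_\psi$.

Normalize both frames to be the identity at $x_{i-1}$. Each harmonic map is $2$-Lipschitz for its own metric $\sigma$, and the two metrics are comparable along the geodesic. So the frames and their inverses are bounded along it in terms of $n$. Integrating
\[
d(F_\varphi F_\psi^{-1})=F_\varphi\,(F_\varphi^{-1}dF_\varphi-F_\psi^{-1}dF_\psi)\,F_\psi^{-1},
\]
we obtain
\[
Q_\varphi(x_{i-1},x_i)=Q_\psi(x_{i-1},x_i)+D_i,\qquad\|D_i\|\le\varepsilon:=C_n'e^{-R},
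\]
where $C_n'$ depends only on $n$.

(Step 3) Multiply these $m$ identities and expand. By \eqref{eq:cocycle} and Theorem \ref{thm:polygon}, any product of consecutive factors $Q_\psi(x_{i-1},x_i)$ has norm at most $e^{\kappa n}$. A term containing $j$ of the matrices $D_i$ therefore has norm at most $e^{(j+1)\kappa n}\varepsilon^j$. Hence
\[
\|Q_\varphi(x,y)-Q_\psi(x,y)\|\le e^{\kappa n}\bigl((1+e^{\kappa n}\varepsilon)^m-1\bigr)\le2e^{2\kappa n}m\varepsilon
\]
as soon as $e^{\kappa n}m\varepsilon\le1$.
\end{proof}

Lemma \ref{lem:model}, Proposition \ref{prop:compare} and Theorem \ref{thm:polygon} together give the following, after enlarging $C_n$.

\begin{corollary}\label{cor:local}
Let $(M,\varphi)$ be a flat plane with an admissible map. Let $[x,y]$ have length $\ell$, and put $n=n_R(x,y)$. If $C_n(1+\ell)e^{-R}\le1$, then
\[
E_\varphi(x,y)\le\kappa n+C_n(1+\ell)e^{-R}.
\]
\end{corollary}

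\section{Sharp estimate of distance functions: general case}

We return to the pair $(X,\varphi)$ of the introduction, with $N$ zeros.

\begin{theorem}\label{thm:general}
There is $R_N$, depending only on $N$, such that if $0<\delta\le\sys(\varphi)/(2N)$ and $\delta\sqrt t\ge R_N$, then for all $x,y\in\widetilde X$,
\[
0\le d_t(x,y)-I_\varphi(x,y)\le\frac{\kappa+e^{-\delta\sqrt t/2}}{\sqrt t}\,n_\delta(x,y)+3\int_{[x,y]\cap\{r\ge\delta\}}e^{-r\sqrt t}\,ds .
\]
\end{theorem}

\begin{proof}
Choose $R_N\ge2$ so that $C_N(1+2NR)e^{-R}\le e^{-R/2}$ for all $R\ge R_N$, with $C_N$ as in Corollary \ref{cor:local}. By \eqref{eq:scaling}, we may replace $\varphi$ by $t\varphi$ and $\delta$ by $R=\delta\sqrt t$. We then have $\sys(\varphi)\ge2NR$, and we must show that
\begin{equation}\label{eq:goal}
E_\varphi(x,y)\le(\kappa+e^{-R/2})\,n_R(x,y)+3\int_{[x,y]\cap\{r\ge R\}}e^{-r}\,ds.
\end{equation}

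For each zero $p$ counted by $n_R(x,y)$, let $\gamma_p$ be the set of points of $[x,y]$ at distance less than $R$ from $p$. By convexity, $\gamma_p$ is a relatively open interval of length at most $2R$. The union of these finitely many intervals is $[x,y]\cap\{r<R\}$. Let $\gamma$ be a component of the union, and put $Z=\{p\mid\gamma_p\subset\gamma\}$. Then $Z$ is exactly the set of zeros at distance less than $R$ from $\gamma$. Different components give disjoint sets $Z$.

Call $p,p'\in Z$ adjacent if $\gamma_p$ meets $\gamma_{p'}$. This makes $Z$ a connected graph, and adjacent zeros are at distance less than $2R$. A connected subgraph with at most $N+1$ vertices has flat diameter less than $2NR\le\sys(\varphi)$, so $\pi$ is injective on it. Since $X$ contains at most $N$ distinct zeros, no connected subgraph has $N+1$ vertices. Therefore $Z$ has at most $N$ points, and $\pi$ is injective on $Z$.

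It follows that the total multiplicity $n_\gamma$ of $Z$ satisfies $1\le n_\gamma\le N$, and that $\gamma$ has length at most $2NR$. By Corollary \ref{cor:local}, the value of $E_\varphi$ on the endpoints of $\gamma$ is at most $(\kappa+e^{-R/2})n_\gamma$.

The rest of $[x,y]$ consists of finitely many segments $[x',y']$ on which $r\ge R$. For these, \eqref{eq:metric} and \eqref{eq:decay} give
\[
E_\varphi(x',y')\le\int_{[x',y']}\sinh u\,ds\le3\int_{[x',y']}e^{-r}\,ds.
\]
Summing over all pieces by \eqref{eq:cocycle} proves \eqref{eq:goal}.
\end{proof}

Remove from $X$ the interiors of small neighborhoods of the punctures of the form described in Section \ref{sec:flat}. What remains is a compact deformation retract of $X$ containing all the zeros. Its boundary consists of closed geodesics and of polygons with interior angles $\pi/2$. Its preimage $Y\subset\widetilde X$ is closed, connected and locally convex, hence convex.

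\begin{corollary}\label{cor:region}
Let $K\subset\widetilde X$ be a closed convex set on which $\pi$ is proper. There is $c>0$ such that, for all large $t$,
\[
0\le d_t-I_\varphi\le\frac{\kappa\,n(K)}{\sqrt t}+e^{-c\sqrt t}\qquad\text{on }K\times K.
\]
If $X$ has punctures and $U$ is a neighborhood of $\partial_\infty\Gamma$, then $\widetilde X\setminus U$ lies in such a set $K$.
\end{corollary}

\begin{proof}
The set $K\cap\{r\le1\}$ is compact, so only finitely many zeros lie within distance $1$ of $K$. Choose $\delta\le\sys(\varphi)/(2N)$ so small that every zero within distance $\delta$ of $K$ belongs to $K$. Then $n_\delta(x,y)\le n(K)$ for $x,y\in K$. For $t\ge1$ and $r\ge\delta$ we have $e^{-r\sqrt t}\le e^{-\delta(\sqrt t-1)}e^{-r}$. By Theorem \ref{thm:general}, it is enough to bound $\int_{[x,y]}e^{-r}ds$ independently of $x,y\in K$.

Write $d$ for the flat distance. The function $r_Y=d(\cdot,Y)$ is convex, is at most $r$, and is proper on $K$. Fix $z_0\in K$. Choose $b>0$ so that $r_Y(z)\ge r_Y(z_0)+1$ for all $z\in K$ with $d(z_0,z)\ge b$. Convexity gives $r_Y(z)\ge d(z_0,z)/b-1$ for all $z\in K$. If $z_1$ is the point of $[x,y]$ nearest to $z_0$, then $d(z_1,z)\le2d(z_0,z)$ for $z\in[x,y]$. Therefore
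\[
\int_{[x,y]}e^{-r}\,ds\le\int_\R e^{1-|s|/(2b)}\,ds=4eb.
\]

For the last assertion we use the convex fundamental domain of \cite[Section 5]{Sak24}. It is bounded by lifts of finitely many flat geodesic arcs joining punctures, and $\pi$ is proper on its closure. By \cite[Propositions 4.2 and 5.2]{Sak24}, finitely many of its translates cover $\widetilde X\setminus U$. The translates are indexed by the vertices of a Cayley tree of $\Gamma$. Let $K$ be the union of the closed translates over a large finite subtree. Then $K$ is an intersection of closed half-spaces bounded by complete flat geodesics, so it is convex, and $\pi$ is proper on it.
\end{proof}

\section{The second term along a ray}

\subsection{The matrix of a flat geodesic}\label{sec:matrix}

Let $x\neq y$ be points of $\widetilde X$ which are not zeros. The geodesic $[x,y]$ consists of straight segments $\gamma_0,\dots,\gamma_s$ joined at zeros $p_1,\dots,p_s$. We put
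\[
\Pi_l=\begin{cases}\diag(1,1)&\text{if $\gamma_l$ is vertical,}\\ \diag(1,0)&\text{otherwise.}\end{cases}
\]
Suppose that $p_l$ has order $k-2$, so that $k$ vertical prongs issue from it. Turn counterclockwise about $p_l$ from $\gamma_{l-1}$ to $\gamma_l$. Let $q$ be the number of vertical prongs that are met, where the initial direction is included and the final direction is excluded. The angle swept lies in $[\pi,(k-1)\pi]$, so $1\le q\le k-1$. We put
\[
B_l=\begin{pmatrix}[q]&[q+1]\\ [q-1]&[q]\end{pmatrix},\qquad\text{where }[j]=\frac{\sin(j\pi/k)}{\sin(\pi/k)}.
\]

\begin{definition}
The matrix of $[x,y]$ is $W(x,y)=\Pi_0B_1\Pi_1\cdots B_s\Pi_s$.
\end{definition}

Its entries are nonnegative, and its upper left entry is at least $1$. At a simple zero, $B_l$ is $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ for $q=1$ and the transpose of this matrix for $q=2$. If no segment is vertical, then $\|W(x,y)\|$ is the product of the numbers $[q]$ over the zeros on $[x,y]$.

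\subsection{Expansion of the distance}

On each $\gamma_l$ we choose the natural coordinate in which the direction of travel has argument in $(-\pi/2,\pi/2]$. Frames along $[x,y]$ are computed in these coordinates.

\begin{theorem}\label{thm:second}
There is $c>0$ such that $Q_{t\varphi}(x,y)=\pm W(x,y)+O(e^{-c\sqrt t})$ as $t\to\infty$. Consequently
\[
d_t(x,y)=I_\varphi(x,y)+t^{-1/2}\log\|W(x,y)\|+O(e^{-c\sqrt t}).
\]
\end{theorem}

We first study $\psi=z^{k-2}dz^2$, for which the image is a regular ideal polygon \cite{HTTW95}. Let $(\rho,\vartheta)$ be flat polar coordinates about $0$. Here $\vartheta$ is defined modulo $k\pi$, and the horizontal prongs are $\vartheta\in\pi\Z$.

\begin{lemma}\label{lem:monomial}
There are vectors $v_j\in\R^2$ $(j\in\Z)$ with $\det(v_i,v_j)=[j-i]$ and the following property. Fix $\vartheta\in(j\pi-\pi/2,j\pi+\pi/2]$. In the natural coordinate $\zeta=\rho e^{i(\vartheta-j\pi)}$, we have for some $c>0$
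\[
e^{-\xi}F(\zeta)=\pm(v_j,v_{j+1})\,\Pi+O(e^{-c\rho})\qquad(\rho\to\infty),
\]
where $\Pi=\diag(1,1)$ if the direction $\vartheta$ is vertical and $\Pi=\diag(1,0)$ otherwise.
\end{lemma}

\begin{proof}
Let $F_j$ be the matrix given by Lemma \ref{lem:halfplane} for the half-plane $j\pi\le\vartheta\le(j+1)\pi$. Note that $e^{-\xi}\Lambda(\xi)=\Pi+O(e^{-c\rho})$. If $\vartheta\ge j\pi$, this gives
\begin{equation}\label{eq:upper}
e^{-\xi}F=\pm F_j\Pi+O(e^{-c\rho}).
\end{equation}
If $\vartheta\le j\pi$, we use the preceding half-plane, whose coordinate is $-\zeta$. Since $\Lambda(-\xi)J=J\Lambda(\xi)$, we get
\begin{equation}\label{eq:lower}
e^{-\xi}F=\pm F_{j-1}J\,\Pi+O(e^{-c\rho}).
\end{equation}

Normalize $h(0)=o$. The rotation $z\mapsto e^{2\pi i/k}z$ preserves $\psi$. By uniqueness of the admissible map, $h$ intertwines it with an isometry of $\HH$ fixing $o$. As $dh$ is conformal at $0$, this isometry is the rotation of angle $2\pi/k$. Hence $F_j=\pm\Theta^jF_0$, where $\Theta$ is the rotation matrix of angle $\pi/k$.

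Write $F_0=(v,v')$, so that $F_0J=(v',-v)$. For $j=1$ and $\vartheta=\pi$, both \eqref{eq:upper} and \eqref{eq:lower} apply, and their first columns give $v'=\pm\Theta v$. Since $\det(v,v')=1$ and $\det(v,\Theta v)>0$, the sign is positive. Put $v_j=\Theta^jv$. Then $\det(v_i,v_j)=[j-i]$ and $F_j=\pm(v_j,v_{j+1})$. The first column of $F_{j-1}J$ is $\pm v_j$, and $\Pi=\diag(1,0)$ in \eqref{eq:lower}. So both formulas take the stated form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Choose $\varepsilon>0$ so that each $\gamma_l$ is longer than $2\varepsilon$ and the ball of radius $2\varepsilon$ about each $p_l$ contains no other zero. Let $p_l^-$ and $p_l^+$ be the points of $[x,y]$ at $|\varphi|$-distance $\varepsilon$ before and after $p_l$. We cut $[x,y]$ at these points. In the metric $|t\varphi|$, every piece has length $O(\sqrt t)$.

A piece contained in $\gamma_l$ has a zero-free neighborhood of some $|\varphi|$-radius $\delta>0$. With respect to $t\varphi$, it therefore has $d\zeta^2$ as a $\delta\sqrt t$-model. Let $\Delta\xi\ge0$ be its horizontal length for $\varphi$. By Proposition \ref{prop:compare}, the matrix $Q_{t\varphi}$ of this piece is
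\[
\diag(1,e^{-2\sqrt t\,\Delta\xi})+O(e^{-c\sqrt t})=\Pi_l+O(e^{-c\sqrt t}).
\]

The piece $[p_l^-,p_l^+]$ has $\psi=z^{k-2}dz^2$ as an $\varepsilon\sqrt t$-model. In the model, $p_l^\pm$ have radius $\varepsilon\sqrt t$ and fixed angles $\vartheta_-<\vartheta_+<\vartheta_-+k\pi$. Let $i$ and $j$ be the indices attached to $\vartheta_-$ and $\vartheta_+$ in Lemma \ref{lem:monomial}. Then $j-i=q$. Let $F_\pm$ and $\xi_\pm$ be the frames and real coordinates of $p_l^\pm$ in that lemma.

At $p_l^+$ our coordinate agrees with that of the lemma. At $p_l^-$ it has the opposite sign, since we travel toward the zero. Hence, up to sign,
\begin{align*}
Q_\psi(p_l^-,p_l^+)&=\adj(e^{-\xi_-}F_-J)\cdot e^{-\xi_+}F_+\\
&=J^{-1}\adj(\Pi_{l-1})\,(v_i,v_{i+1})^{-1}(v_j,v_{j+1})\,\Pi_l+O(e^{-c\sqrt t})\\
&=\Pi_{l-1}\,(v_{i+1},-v_i)^{-1}(v_j,v_{j+1})\,\Pi_l+O(e^{-c\sqrt t}).
\end{align*}
In the last line we used $J^{-1}\adj(\Pi_{l-1})=\Pi_{l-1}J^{-1}$. The determinants in Lemma \ref{lem:monomial} give
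\[
v_j=[q]v_{i+1}-[q-1]v_i,\qquad v_{j+1}=[q+1]v_{i+1}-[q]v_i.
\]
So the middle product equals $B_l$. By Proposition \ref{prop:compare},
\[
Q_{t\varphi}(p_l^-,p_l^+)=\pm\Pi_{l-1}B_l\Pi_l+O(e^{-c\sqrt t}).
\]
We multiply the matrices of all pieces, using \eqref{eq:cocycle} and $\Pi_l^2=\Pi_l$. This proves the first formula. The second follows from \eqref{eq:scaling}, since $\|W(x,y)\|\ge1$.
\end{proof}

\subsection{Optimality of the estimates}

\begin{corollary}\label{cor:sharp}
\begin{enumerate}
\item For every $n\ge1$ there are a polynomial differential $\varphi$ of degree $n$ and points $x,y\in\C$ such that $\sqrt t\,(d_t-I_\varphi)(x,y)\to\kappa n$.
\item For every $(X,\varphi)$, each neighborhood of a zero in $\widetilde X$ contains points $x,y$ with $\lim_{t\to\infty}\sqrt t\,(d_t-I_\varphi)(x,y)\ge\kappa$.
\end{enumerate}
\end{corollary}

\begin{proof}
The matrix $B=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ satisfies $\tr(BB^T)=3$, so $\|B\|=e^\kappa$.

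(1) Form a planar metric tree from the line $\R$ by attaching rays at $1,\dots,n$, alternately on the left and on the right. It has $n+2$ complementary regions. Replace each region by a Euclidean half-plane with vertical boundary, glued isometrically to the tree. The result is a flat plane with $n$ simple zeros. By Lemma \ref{lem:polynomial}, it is given by a polynomial of degree $n$.

Let $x$ and $y$ be the points $0$ and $n+1$ of the original line. All segments of $[x,y]$ are vertical, and $q$ alternates between $1$ and $2$. Hence $W(x,y)$ is an alternating product of $n$ factors $B$ and $B^T$. By the singular value decomposition, its norm is $\|B\|^n=e^{\kappa n}$. Now apply Theorem \ref{thm:second}.

(2) Take $x$ and $y$ on consecutive vertical prongs close to the zero, so that $q=1$. Then $W(x,y)=\left(\begin{smallmatrix}1&2\cos(\pi/k)\\0&1\end{smallmatrix}\right)$. Since $k\ge3$, its norm is at least $\|B\|$.
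\end{proof}

\begin{remark}
The expansion in Theorem \ref{thm:second} is pointwise, and it cannot be locally uniform. Indeed, a small perturbation of the points in (2) moves $[x,y]$ off the zero, and then $\log\|W(x,y)\|$ drops to $0$. The uniform statements are Theorems \ref{thm:polygon} and \ref{thm:general}.
\end{remark}

\subsection{Lengths of closed curves}

Let $\gamma$ be a non-contractible closed curve on $X$, represented by $g\in\Gamma$. Since $\Gamma$ acts freely, properly and cocompactly on the convex set $Y$, the element $g$ has a flat axis. Choose a point $x$ of the axis which is not a zero, and put $W(\gamma)=W(x,gx)$.

\begin{corollary}\label{cor:length}
There is $c>0$ such that
\[
\ell_{C_{t\varphi}}(\gamma)=2\sqrt t\;i(\mathcal F_{\varphi,\mathrm{vert}},\gamma)+2\log\spr W(\gamma)+O(e^{-c\sqrt t}).
\]
In particular, $\spr W(\gamma)$ does not depend on the choices made.
\end{corollary}

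\begin{proof}
Our choice of natural coordinates along the axis is invariant under $g$. Hence $F(x)^{-1}F(gx)$ is conjugate, up to sign, to the holonomy of $\gamma$ in $C_{t\varphi}$. The translation length of $G\in\SL$ is $2\log\spr G$, and $I_\varphi(x,gx)=i(\mathcal F_{\varphi,\mathrm{vert}},\gamma)$. Therefore
\[
\ell_{C_{t\varphi}}(\gamma)=2\sqrt t\;i(\mathcal F_{\varphi,\mathrm{vert}},\gamma)+2\log\spr Q_{t\varphi}(x,gx).
\]
The spectral radius of a $2\times2$ matrix is a locally H\"older function of the entries. Moreover $\spr W(\gamma)\ge1$, because $W(\gamma)$ is nonnegative with upper left entry at least $1$. The claim now follows from Theorem \ref{thm:second}.
\end{proof}

\end{document}
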